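# ON THE SHINTANI ZETA FUNCTION FOR THE SPACE OF PAIRS OF BINARY HERMITIAN FORMS TWISTED BY AUTOMORPHIC FORMS

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k_1/k$ be a quadratic extension of number fields. The group $G=\mathrm{GL}(2)_{k_1}\times \mathrm{GL}(2)_k$ acts on the space $V$ of pairs of binary Hermitian forms, a prehomogeneous vector space of type $D_4$. For a character $\omega$ of $G_{\mathbb A}/G_k$, Yukie [15, Theorem (8.15)] added two adjusting terms to the zeta function $Z(\Phi,\omega,s)$ and found the principal part of the sum. This is the global input for the mean value theorem of Kable and Yukie [6].

Here we replace $\omega$ by an **arbitrary automorphic form** $\phi$ on $G$. The main result, Theorem (7.2), is the formula
$$Z_{\rm ad}(\Phi,\phi,s)=Z_{\rm ad+}(\Phi,\phi,s)+Z_{\rm ad+}(\widehat\Phi,\phi^\iota,8-s)-F(\Phi,\phi,s)-F(\widehat\Phi,\phi^\iota,8-s),$$
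where $Z_{\rm ad+}$ is entire and $F$ is an explicit rational function of $s$. The form $\phi$ need not be cuspidal, tempered, unramified, or an eigenform. Yukie's theorem is the case $\phi=\omega$. For a generic pair of spherical Eisenstein series there are twelve simple poles. For many cusp forms there are none. We also continue the unadjusted zeta function to $\mathrm{Re}(s)>6$ on the whole $L^2$-spectrum, which extends [15, Corollary (8.16)].

Our $Z_{\rm ad}$ has three adjusting terms. The new one comes from an unstable orbit, and it cannot be omitted. For an irreducible $\pi_1\otimes\pi_2$, the functional equation holds with two adjusting terms if and only if $\pi_1$ or $\pi_2$ is one dimensional. For unitary Eisenstein series and dihedral cusp forms, the function with two adjusting terms even has a natural boundary at $\mathrm{Re}(s)=1$, for suitable $\Phi$. We do not obtain this boundary for general cusp forms, and we do not continue the first two adjusting terms beyond $\mathrm{Re}(s)>6$.

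For characters, other forms of this space are treated in [13], [16]. Twists by automorphic forms were studied by F. Sato [10]. The closest results known to us are those of Sato [11] and Suzuki–Wakatsuki [12] on the split space and its inner forms. They put cusp forms on two of the three factors of the group, and then the new term does not occur. Twists for binary cubic forms are studied by Hough [2], Hough–Lee [3], and Lee–Takloo-Bighash [8]. There too a singular orbit unfolds to Whittaker functions, but the Euler product is a quotient of $L$-functions. As in [8], we use Zagier's finite part [17] (see also [4]) with one cutoff for all orbits. We apply it to the two factors of $G$ in turn, in place of the smoothed Eisenstein series.

We recall the orbits in §1 and introduce the zeta function and finite parts in §2. The adjusting terms occupy §§3–5. The remaining contributions of unstable points are computed in §6, and the principal part formula is proved in §7.

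We write $\mathbb A,\mathbb A_{k_1}$ for the adele rings, $\sigma$ for the conjugation of $k_1/k$, and $\mathrm N,\mathrm{Tr}$ for its norm and trace. Let $\langle\ \rangle$ be a non-trivial character of $\mathbb A/k$. For $\lambda\in\mathbb R_+$, let $\underline\lambda\in\mathbb A^\times$ and $\underline\lambda_{k_1}\in\mathbb A_{k_1}^\times$ be the positive real scalars of absolute value $\lambda$. For a Schwartz–Bruhat function $\Phi$ we put $\Phi_\lambda(x)=\Phi(\underline\lambda x)$. In estimates, $M$ is arbitrarily large and $\eta>0$ is arbitrarily small.

## §1 The space and its strata

Let $G_1=\mathrm{GL}(2)_{k_1}$ and $G_2=\mathrm{GL}(2)_k$. Let $W$ be the space of binary Hermitian forms, and $V=W\oplus W$. We write
$$x=(x_1,x_2),\qquad x_i=\begin{pmatrix}x_{i0}&x_{i1}\\ x_{i1}^\sigma&x_{i2}\end{pmatrix},\qquad n(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad \nu=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
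The group $G_1$ acts by $x_i\mapsto g_1x_i\,{}^tg_1^\sigma$, and $G_2$ acts on the column ${}^t(x_1,x_2)$. The kernel of the action is $\widetilde T=\{(t,\mathrm N(t)^{-1})\}$. Let $B_i=T_iN_i$ be the lower triangular subgroup of $G_i$. A letter without an index denotes the product over $i=1,2$. The element $n(u_2)\in N_2$ adds $u_2x_1$ to $x_2$, and $n(u_1)\in N_1$ acts by
$$(x_{i0},x_{i1},x_{i2})\mapsto\bigl(x_{i0},\ x_{i1}+u_1^\sigma x_{i0},\ x_{i2}+\mathrm{Tr}(u_1x_{i1})+\mathrm N(u_1)x_{i0}\bigr).\tag{1.1}$$

A point is semi-stable if $F_x(v)=\det(v_1x_1+v_2x_2)$ has non-zero discriminant. Consider the following subsets of $V_k$:
$$\begin{aligned}
L_0&=\{x\mid F_x\text{ is irreducible over }k_1\},\\
U_1&=\{x\mid x_{12}x_{20}\ne0,\text{ the other coordinates are }0\},\\
U_2&=\{x\mid x_{11},x_{21}\text{ are linearly independent over }k,\text{ the other coordinates are }0\},\\
Y&=\{x\mid x_{10}=x_{11}=x_{20}=0,\ x_{12}x_{21}\neq0\},\\
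W'&=\{x\mid x_1=0,\ x_2\ne0\}.
\end{aligned}$$
Let $H_1$ be generated by $T_k$ and $(\nu,\nu)$, and $H_2$ by $T_{1k}\times G_{2k}$ and $(\nu,1)$. The following is [15, (1.1), (1.2)], with the two smallest strata merged into $S'$.

**Proposition (1.2)** *The set $V_k$ is the disjoint union of $L_0$, $\{0\}$, and*
$$V_i\cong G_k\times_{H_i}U_i\ \ (i=1,2),\qquad S_1\cong G_k\times_{B_k}Y,\qquad S'\cong G_{2k}\times_{B_{2k}}W'.$$

Points of $L_0,V_1,V_2,S_1$ have $x_1\neq0$. If $x\in L_0$, then $x_{10}\ne0$ or $x_{11}x_{20}\ne0$. Indeed, otherwise either $\det x_1=0$ or $F_x=-\mathrm N(v_1x_{11}+v_2x_{21})$.

Put $[x,y]'=\sum_i\mathrm{tr}(x_i\,{}^ty_i)$, $[x,y]=[x,(\nu,\nu)y]'$, and $g_i^\iota=\nu\,{}^tg_i^{-1}\nu$. The form $[\ ,\ ]$ is symmetric, and $[gx,g^\iota y]=[x,y]$. Let $\widehat\Phi$ be the Fourier transform with respect to $\langle[x,y]\rangle$. Then $\widehat{\Phi_\lambda}=\lambda^{-8}\widehat\Phi_{1/\lambda}$.

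## §2 The zeta function and finite parts

Let $G^0_{i\mathbb A}$ and $T^0_{i\mathbb A}$ be the subgroups where $|\det|=1$. Put $X_i=G^0_{i\mathbb A}/G_{ik}$, and let $K_i$ be the standard maximal compact subgroup. Put $d_1(\mu)=\mathrm{diag}(\underline\mu_{k_1}^{-1},\underline\mu_{k_1})$ and $d_2(\mu)=\mathrm{diag}(\underline\mu^{-1},\underline\mu)$. Then $T^0_{i\mathbb A}=d_i(\mathbb R_+)\widehat T_i$, where $\widehat T_i$ consists of the elements with entries of absolute value 1.

Let $\|\ \|$ be the standard $K_i$-invariant height of adelic column vectors, and write $\|u\|=\|{}^t(1,u)\|$. We define
$$\lambda_i(g)=\|g_i\,{}^t(0,1)\|,\qquad h_i(g)=\min_{\gamma\in G_{ik}}\lambda_i(g\gamma),\qquad X_i(\varepsilon)=\{g_i\in X_i\mid h_i\ge\varepsilon\}.$$
We use the measure of [15]. It is $\lambda_1^2\lambda_2^2\,d\kappa\,d^\times t\,du$ in the coordinates $g=\kappa tn(u)$, and $d\kappa\,du\,d^\times t$ in the coordinates $g=\kappa n(u)t$. In the latter, $\lambda_i(g_i)\lambda_i(g_i\nu)=\|u_i\|$.

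We have $\lambda_i(g)\lambda_i(g\gamma)\ge1$ for $\gamma\in G_{ik}\setminus B_{ik}$. So $h_i=\lambda_i$ if $\lambda_i\le1$, and $h_i\ge\lambda_i^{-1}$ otherwise. By reduction theory $h_i$ is bounded, and each point of $X_i$ has a representative in $\Omega\, d_i(h_i)$ for a fixed compact set $\Omega$.

An automorphic form on $X_1\times X_2$ is a smooth, $K$-finite function of moderate growth which is finite under the center of the enveloping algebra. It is a finite sum of products, so we may assume that $\phi(g)=\phi_1(g_1)\phi_2(g_2)$. For some $A>0$, the form $\phi_i$ and its constant term satisfy
$$|\phi_i|\ll h_i^{-A},\qquad \phi_{i,N}=\sum_{\alpha\in\mathcal E_i}c_\alpha\,\lambda_i^{a_\alpha-1}(\log\lambda_i)^{j_\alpha}.\tag{2.1}$$
Here $\mathcal E_i$ is finite, and $c_\alpha(\kappa d_i(\mu)\hat tn)=c_\alpha(\kappa)\chi_\alpha(\hat t)$ for a character $\chi_\alpha$ of $\widehat T_i/T_{ik}$. A cusp form has no exponents $a_\alpha$, a character has the exponent $1$, and an Eisenstein series has two exponents $\pm\zeta_i$. The involution $\iota$ preserves $\lambda_i$ and $h_i$, and $\phi^\iota(g)=\phi(g^\iota)$ has the same exponents as $\phi$.

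We say that $\phi$ is *in the $L^2$-spectrum* if each $\phi_i$ is a character, a cusp form, or an Eisenstein series with $\mathrm{Re}(\zeta_i)=0$. Then $\mathrm{Re}(a_\alpha)\le1$, and we may take $A=1+\eta$.

**Lemma (2.2)**

(1) $\displaystyle\int_{N_{i\mathbb A}/N_{ik}}h_i(gn)^{-1-\eta}\,dn\ll\lambda_i(g)^{-1-\eta}+\lambda_i(g)^{\eta}$.

(2) $\displaystyle\int_{T^0_{i\mathbb A}/T_{ik},\ 1\le\lambda_i\le\|u\|}h_i(n(u)t)^{-2-2\eta}\,d^\times t\ll\|u\|^{2\eta}$.

*Proof.* The function $h_i^{-2-2\eta}$ is at most the convergent Eisenstein series $\sum_{G_{ik}/B_{ik}}\lambda_i(g\gamma)^{-2-2\eta}$. Its constant term is $\lambda_i^{-2-2\eta}+c\lambda_i^{2\eta}$, so (1) follows from the Cauchy–Schwarz inequality.

In (2) the terms $\gamma=1,\nu$ contribute at most $2\log\|u\|$. The other terms unfold to a constant multiple of the integral of $|y|^{1+\eta}\|u+y\|^{-2-2\eta}$ over the ideles. Up to the normalization of measures, its local factors are
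$$I_v(u)=\int|y-u|_v^\eta\,\|y\|_v^{-2-2\eta}\,dy.$$
At a finite place with residue field of order $\ell_v$, the normalized factor for integral $u$ is $(1+\ell_v^{-1-\eta})/(1-\ell_v^{-1-\eta})$. The product of these converges. At every place $I_v(u)\le C\|u\|_v^\eta$, with $C$ independent of $v$. Since $\|u\|_v\geq\ell_v$ when $u_v$ is not integral, the product of the constants $C$ over such places is $O(\|u\|^\eta)$.

Q.E.D.

We use the following standard lattice estimate (see [14, §1.2]). Let $\Psi$ range over a bounded set in $\mathscr S(\mathbb A^m)$, let $t_j$ be ideles, and let $J$ be a set of indices. Then
$$\sum_{x\in k^m,\ x_j\ne0\,(j\in J)}|\Psi(t_1x_1,\dots,t_mx_m)|\ll\prod_{j\in J}|t_j|^{-1}\max(1,|t_j|)^{-M}\prod_{j\notin J}\max(1,|t_j|^{-1}).\tag{2.3}$$
The bound is unchanged if a coordinate with $j\notin J$ runs over an adelic translate of $k$. We call $|t_j|$ the *scale* of $x_j$. A coordinate in $k_1$ counts as two coordinates. Under $\underline\lambda t$ with $t\in T^0_{\mathbb A}$, the scales of $x_{10},x_{11},x_{12},x_{20},x_{21},x_{22}$ are
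$$\frac{\lambda}{\lambda_1\lambda_2},\quad\frac\lambda{\lambda_2},\quad\frac{\lambda\lambda_1}{\lambda_2},\quad\frac{\lambda\lambda_2}{\lambda_1},\quad\lambda\lambda_2,\quad\lambda\lambda_1\lambda_2.$$
After Poisson summation, the dual variable has the reciprocal scale.

A finite linear combination of functions $\varepsilon^a(\log\varepsilon)^j$ is called *elementary*. Suppose $I(\varepsilon)=p(\varepsilon)+o(1)$ as $\varepsilon\to0$, with $p$ elementary. The coefficient of $\varepsilon^0(\log\varepsilon)^0$ in $p$ is then well defined and linear in $I$. It is the *finite part* of $I$. We write $\int^*_{X_i}$ for the finite part of $\int_{X_i(\varepsilon)}$.

**Lemma (2.4)** (1) *Let $f$ be a function on $G^0_{i\mathbb A}/B_{ik}$ which is $O(\lambda_i^{-M})$ on each set $\lambda_i\ge\varepsilon$. Then the integrals of $\phi_if$ over $h_i\ge\varepsilon$ and over $\lambda_i\ge\varepsilon$ differ by $o(1)$.*

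(2) *Suppose $m(z)=\int_0^\infty f(\mu)\mu^zd^\times\mu$ converges absolutely for $\mathrm{Re}(z)\gg0$. Suppose it continues meromorphically with finitely many poles and decreases rapidly in vertical strips. Then the finite part of $\int_\varepsilon^\infty f\,d^\times\mu$ is the constant term of $m$ at $z=0$.*

*Proof.* In (1), the difference of the two domains lies in $\lambda_i>\varepsilon^{-1}$, where $\phi_i\ll\lambda_i^A$. In (2), the integral equals $(2\pi\sqrt{-1})^{-1}\int m(z)\varepsilon^{-z}z^{-1}dz$ over a line far to the right. We move this line to the left of $0$ and of all the poles, and collect the residues.

Q.E.D.

For $S\subset V_k$ put $\Theta_S(\Phi,g)=\sum_{x\in S}\Phi(gx)$. If $S$ is $G_k$-invariant, we put
$$I_S(\Phi,\phi)=\int^*_{X_1}\phi_1(g_1)\int^*_{X_2}\phi_2(g_2)\Theta_S(\Phi,g)\,dg_2\,dg_1$$
whenever this exists. For $S=L_0,V_1,V_2,S_1$, the integral over $X_1(\varepsilon)\times X_2$ converges absolutely by (2.3), because $x_1\ne0$.

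We call a function $f(\lambda)$ *tame* if $f\ll\lambda^{-C}\max(1,\lambda)^{-M}$ for some $C$ and all $M$. Then $\int_0^\infty\lambda^sf\,d^\times\lambda$ is holomorphic for $\mathrm{Re}(s)>C$, and the integral over $\lambda\ge1$ is entire. A tame function attached to $\phi$ is *admissible* if, when $\phi$ is in the $L^2$-spectrum, any $C>6$ may be used.

By (2.3) and the remark after (1.2), $\Theta_{L_0}(|\Phi_\lambda|,g)$ is bounded by a fixed polynomial in $\lambda^{-1},h_1^{-1},h_2^{-1}$ times $\max(1,\lambda(h_1h_2)^{-1/3})^{-M}$. So $I_{L_0}(\Phi_\lambda,\phi)$ converges absolutely and is tame.

**Definition (2.5)** $\displaystyle Z(\Phi,\phi,s)=\int_0^\infty\lambda^sI_{L_0}(\Phi_\lambda,\phi)\,d^\times\lambda$.

For $\phi=\omega$ this is the zeta function of [15].

## §3 The adjusting term I

**Proposition (3.1)** *$I_{V_1}(\Phi_\lambda,\phi)$ exists and is admissible.*

*Proof.* By (1.2), the truncated integral is
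$$\frac12\int_{G^0_{\mathbb A}/T_k,\ h_1\ge\varepsilon}\phi(g)\Theta_{U_1}(\Phi_\lambda,g)\,dg.\tag{3.2}$$
Write $g=\kappa n(u)t$, $\mu=\lambda_2/\lambda_1$, and $\tau=\max(1,\lambda\mu,\lambda/\mu)$. For $x\in U_1$, the non-zero coordinates of $y=\underline\lambda n(u)tx$ are among
$$y_{12}=p,\qquad y_{20}=q,\qquad y_{21}=qu_1^\sigma,\qquad y_{22}=q\mathrm N(u_1)+pu_2,$$
where $p,q$ are ideles with $|p|=\lambda/\mu$ and $|q|=\lambda\mu$.

The quantities $pq$, $pqu_1$, and $pqu_2=\det y_2$ are polynomials in $y$. Hence, where $\Phi(\kappa y)\neq0$, both $\lambda^4\|u_1\|$ and $\lambda^2\|u_2\|$ are bounded by a polynomial in the infinite part of $y$. We change variables from $u$ to $(y_{21},y_{22})$ and apply (2.3). For $b\ge0$ this gives
$$\int(\|u_1\|\|u_2\|)^b\,\Theta_{U_1}(|\Phi_\lambda|,\kappa n(u)t)\,du\ll\lambda^{-6b}|p|^{-2}|q|^{-3}\tau^{-M}=\lambda^{-5-6b}\mu^{-1}\tau^{-M}.\tag{3.3}$$
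Note that $\int_0^\infty\mu^{-1}\tau^{-M}d^\times\mu\ll\lambda^{-1}\max(1,\lambda)^{1-M}$.

Let $e_i,e_i'$ be the characteristic functions of $\lambda_i<1$ and of $\lambda_i>\|u_i\|$. Right translation by $(\nu,\nu)$ exchanges them and preserves the rest of (3.2). So we may replace the factor $\frac12$ in (3.2) by
$$\tfrac12(1-e_1-e_1')(1-e_2-e_2')\ -\ e_1e_2'\ +\ (e_1+e_2-e_1e_2).$$
We treat the three terms separately. The first two converge absolutely without truncation, so their finite parts are ordinary integrals.

(a) In the first term $1\le\lambda_i\le\|u_i\|$ for both $i$. Let $T'\subset T^0_{\mathbb A}$ be the subgroup fixing $U_1$ pointwise. It consists of the elements
$$\bigl(\mathrm{diag}(t_1,t_2),\ \mathrm{diag}(\mathrm N t_2^{-1},\mathrm Nt_1^{-1})\bigr).$$
Modulo rational points, it maps with compact kernel onto an open subgroup of each $T^0_{i\mathbb A}/T_{ik}$. We integrate $|\phi|$ over a coset of $T'$ first. The result is $O((\|u_1\|\|u_2\|)^b)$ with $b=A+1$. In the $L^2$-spectrum $|\phi|\ll h_1^{-2-2\eta}+h_2^{-2-2\eta}$, so (2.2)(2) allows $b=2\eta$. By (3.3) this term is admissible.

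(b) In the second term $h_1=\lambda_1$ and $h_2=\|u_2\|/\lambda_2$. Thus $|\phi|\ll\mu^A$ and $\mu^{-1}<\lambda_1<1$. By (3.3) the term is bounded by a multiple of
$$\lambda^{-5}\int_1^\infty\mu^{A-1}(\log\mu)\tau^{-M}d^\times\mu,$$
which is admissible.

(c) The third term is supported on $m=\min(\lambda_1,\lambda_2)<1$. It is the integral of $\phi\,\Theta_{N_kU_1}$ over this part of $G^0_{\mathbb A}/B_k$, where
$$N_kU_1=\{x\mid x_{10}=x_{11}=0,\ x_{12}x_{20}\neq0\}.$$
In this region $\lambda\max(\lambda_1,\lambda_2)\le\tau m$. So the integral over $g_2$ decreases rapidly as $\lambda_1\to\infty$. By (2.4)(1) we may truncate by $\lambda_1\ge\varepsilon$.

Apply Poisson summation in $x_{21},x_{22}$, and let $\Theta^0$ be the zero frequency part. The function $\lambda_1^2\lambda_2^2\Theta^0$ is right invariant under $N_{\mathbb A}$ and under the elements $(d_1(r),d_2(r))$. It is $O(\lambda^{-5}\mu^{-1}\tau^{-M})$.

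On the other terms $n(u)$ acts by a factor of modulus 1, and by translating the frequency $\xi_{21}$ by a multiple of $\xi_{22}$. Both frequencies have scale at least $(\tau m)^{-1}$. We apply (2.3) separately to $\xi_{22}\ne0$ and to $\xi_{22}=0$, $\xi_{21}\ne0$, and get
$$\lambda_1^2\lambda_2^2\,|\Theta_{N_kU_1}-\Theta^0|\ll\lambda^{-5}\mu^{-1}(m/\tau)^M.$$
The average of $|\phi|$ over $N_{\mathbb A}/N_k$ is $O(m^{-2A}(\tau/\lambda)^A)$. In the $L^2$-spectrum it is $O(m^{-2-2\eta}(\tau/\lambda)^{2\eta})$ by (2.2)(1). So the non-zero frequencies give an absolutely convergent, admissible integral.

Against $\Theta^0$ we may replace $\phi$ by its constant term. For fixed $\mu$ we must then integrate
$$\lambda_1^{a_\alpha-1}(\mu\lambda_1)^{a_\beta-1}(\log\lambda_1)^{j_\alpha}(\log\mu\lambda_1)^{j_\beta}$$
over $\varepsilon\le\lambda_1<\max(1,\mu^{-1})$. The result is elementary in $\varepsilon$. At the upper end point we have $\{\lambda_1,\lambda_2\}=\{1,\max(\mu,\mu^{-1})\}$. So the finite part is $O(\max(\mu,\mu^{-1})^C)$ for some $C$, and we may take $C=\eta$ if all exponents have real part at most 1. Its integral against $\lambda^{-5}\mu^{-1}\tau^{-M}d^\times\mu$ is admissible.

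Q.E.D.

**Definition (3.4)** $\displaystyle T_{\rm st,1}(\Phi,\phi,s)=\int_0^\infty\lambda^sI_{V_1}(\Phi_\lambda,\phi)\,d^\times\lambda$.

## §4 The adjusting term II

**Proposition (4.1)** *$I_{V_2}(\Phi_\lambda,\phi)$ exists and is admissible.*

*Proof.* The truncated integral is half the integral of $\phi\,\Theta_{U_2}$ over the part $h_1\ge\varepsilon$ of $(G^0_{1\mathbb A}/T_{1k})\times X_2$. Write $g_1=\kappa n(u)t_1$ and take $g_2\in\Omega d_2(\lambda_2)$ with $\lambda_2=h_2$. Put $\tau=\max(1,\lambda/\lambda_2)$. For $x\in U_2$, the point $y=\underline\lambda(n(u)t_1,d_2(\lambda_2))x$ has $y_{10}=y_{20}=0$ and
$$y_{11}=p,\qquad y_{21}=q,\qquad y_{12}=\mathrm{Tr}(up),\qquad y_{22}=\mathrm{Tr}(uq).$$
Here $p,q$ have scales $\lambda/\lambda_2$ and $\lambda\lambda_2$, and they do not depend on $\lambda_1$.

The idele $\Delta=pq^\sigma-p^\sigma q$ satisfies $|\Delta|_{k_1}=\lambda^4$ and $\Delta u=q^\sigma y_{12}-p^\sigma y_{22}$. Also $du=\lambda^{-2}dy_{12}\,dy_{22}$. The argument for (3.3) therefore gives
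$$\int\|u\|^b\,\Theta_{U_2}(|\Phi_\lambda|,g)\,du\ll\lambda^{-6-4b}\tau^{-M}.\tag{4.2}$$

Consider first the region $1\le\lambda_1\le\|u\|$. There $|\phi|\ll\|u\|^A\lambda_2^{-A}$, so the integral converges absolutely and is tame. In the $L^2$-spectrum we use $|\phi|\ll h_1^{-2-2\eta}+h_2^{-2-2\eta}$ and assume $\lambda\le1$.

For the second summand, the integral over $\lambda_1$ is $\log\|u\|$, and (4.2) gives $O(\lambda^{-6-6\eta})$. For the first summand we integrate over $X_2$ first. The group $G_{2k}$ acts simply transitively on $U_2$, and $t_1x\in G^0_{2\mathbb A}x$ for $x\in U_2$. Hence $\int_{X_2}\Theta_{U_2}dg_2$ is independent of $t_1$. Now (2.2)(2) and (4.2) give $O(\lambda^{-6-8\eta})$.

The regions $\lambda_1<1$ and $\lambda_1>\|u\|$ are exchanged by $(\nu,1)$. Together they give the integral of $\phi\,\Theta_{N_{1k}U_2}$ over the part $\varepsilon\le\lambda_1<1$ of $(G^0_{1\mathbb A}/B_{1k})\times X_2$. In $N_{1k}U_2$ the coordinates $x_{12},x_{22}$ are free, and $N_1$ acts on them by translations. We apply Poisson summation to them. If $\Theta^0$ is the zero frequency part, then $\lambda_1^2\Theta^0$ is right invariant under $d_1(\mathbb R_+)N_{1\mathbb A}$ and is $O(\lambda^{-6}\tau^{-M})$. The dual scales are $\gg(\tau\lambda_1)^{-1}$, so
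$$\lambda_1^2\,|\Theta_{N_{1k}U_2}-\Theta^0|\ll\lambda^{-6}(\lambda_1/\tau)^M.$$
By (2.1), the integral is an elementary function of $\varepsilon$ plus $o(1)$. Its finite part is $\ll\lambda^{-6}\int_{X_2}h_2^{-A}\tau^{-M}dg_2$. This is tame, and it is $O(\lambda^{-6})$ when $A<2$.

Q.E.D.

**Definition (4.3)** $\displaystyle T_{\rm st,2}(\Phi,\phi,s)=\int_0^\infty\lambda^sI_{V_2}(\Phi_\lambda,\phi)\,d^\times\lambda$.

## §5 The adjusting term III

Let $y(p,q,r)$ be the point with $x_{12}=p$, $x_{21}=q$, $x_{22}=r$ and all other coordinates zero. By Poisson summation,
$$\Theta_Y(\Phi,g)=\sum_{p\in k^\times,\ q\in k_1^\times}\ \sum_{\xi\in k}\ \int_{\mathbb A}\Phi(g\,y(p,q,r))\langle\xi r\rangle\,dr.$$
Let $\Theta_Y^0$ and $\Theta_Y'$ be the parts with $\xi=0$ and $\xi\ne0$. Both are right $B_k$-invariant, and $\Theta^0_Y$ is right $N_{\mathbb A}$-invariant.

**Definition (5.1)**
$$I_{\rm un}(\Phi,\phi)=\int_{G^0_{\mathbb A}/B_k}\phi(g)\Theta'_Y(\Phi,g)\,dg,\qquad T_{\rm un}(\Phi,\phi,s)=\int_0^\infty\lambda^sI_{\rm un}(\Phi_\lambda,\phi)\,d^\times\lambda.$$

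**Proposition (5.2)** *$I_{\rm un}(\Phi_\lambda,\phi)$ converges absolutely and is admissible.*

*Proof.* The scales of $p,q,\xi$ are $r_1=\lambda\lambda_1/\lambda_2$, $r_2=\lambda\lambda_2$, and $r_3=(\lambda\lambda_1\lambda_2)^{-1}$. Put $\tau=\max(1,r_1,r_2,r_3)$. The group $N_{\mathbb A}$ multiplies each term by a character. Since $r_1r_2^2r_3=\lambda^2$, (2.3) gives
$$\lambda_1^2\lambda_2^2\,|\Theta_Y'|\ll\lambda^{-3}\lambda_1\lambda_2\,\tau^{-M}.$$
Moreover
$$\lambda\le\tau^2,\qquad\tau^{-2}\le\lambda_1\le\tau^2\lambda^{-2},\qquad\tau^{-1}\le\lambda_2\le\tau\lambda^{-1}.$$
With (2.1), this proves convergence and tameness. In the $L^2$-spectrum, (2.2)(1) gives the bound $O(\lambda^{-6-4\eta})$ for $\lambda\le1$.

Q.E.D.

For the rest of this section, $\phi$ is a non-zero pure tensor in an irreducible space $\pi_1\otimes\pi_2$ of automorphic forms on which $\widetilde T_{\mathbb A}$ acts trivially. The central characters are then $\chi\circ\mathrm N$ and $\chi$ for some $\chi$. Put
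$$\mathscr W(g)=\int_{N_{\mathbb A}/N_k}\phi(gn(u))\langle-\mathrm{Tr}\,u_1-u_2\rangle\,du,\qquad t(p,q,\xi)=\bigl(\mathrm{diag}(q\xi,1),\ \mathrm{diag}(p,\xi^{-1})\bigr).$$
The function $\mathscr W$ vanishes exactly when $\pi_1$ or $\pi_2$ is one dimensional. Otherwise it is a product of local Whittaker functions $\mathscr W_v$.

The elements $t(p,q,\xi)$ represent $T/\widetilde T$, and $t(p,q,\xi)y(1,1,r)=y(p,q,r/\xi)$. So $T_k/\widetilde T_k$ permutes the terms of $\Theta'_Y$ simply transitively. We integrate over $N_{\mathbb A}/N_k$ and unfold. For $\mathrm{Re}(s)\gg0$ this gives, with a constant $c>0$,
$$T_{\rm un}(\Phi,\phi,s)=c\int|p\,\mathrm Nq|^{\frac s2-1}|\xi|^{\frac s2-2}\,\Phi^\natural_\kappa(p,q,\xi)\,\mathscr W(\kappa\,t(p,q,\xi))\,d^\times p\,d^\times q\,d^\times\xi\,d\kappa.\tag{5.3}$$
Here $p,q,\xi$ range over the ideles, and $\Phi^\natural_\kappa(p,q,\xi)=\int\Phi(\kappa y(p,q,r))\langle\xi r\rangle dr$.

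For factorizable $\Phi$, (5.3) is a product of local integrals $T_v(\Phi_v,s)$. Let $\mathcal P$ be a finite set of places outside which all data are unramified. For $v\notin\mathcal P$, the Whittaker function of $\pi_i$ at $\mathrm{diag}(y,1)$ is $|y|^{1/2}A_i(y)$, where the $A_i$ are the Dirichlet coefficients of $L(w,\pi_i)$. (We pass to the usual convention for automorphic forms by $g\mapsto{}^tg$.) So the factors outside $\mathcal P$ give $D(\frac{s-1}2)$, where
$$D(w)=\sum_{\mathfrak a,\mathfrak b,\mathfrak c}\frac{A_1(\mathfrak b\mathfrak c)\,A_2(\mathfrak a\mathfrak c)\,\chi(\mathfrak c)^{-1}}{(\mathcal N\mathfrak a\,\mathcal N\mathfrak b\,\mathcal N\mathfrak c)^w}.$$
The sum is over integral ideals $\mathfrak a,\mathfrak c$ of $k$ and $\mathfrak b$ of $k_1$ prime to $\mathcal P$, and $\mathcal N$ is the absolute norm.

**Proposition (5.4)** (1) *If $\pi_1$ or $\pi_2$ is one dimensional, then $T_{\rm un}(\Phi,\phi,s)=0$ for all $\Phi$.*

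(2) *Otherwise there is a factorizable $\Phi$ such that $T_{\rm un}(\Phi,\phi,s)\not\equiv0$ and $T_{\rm un}(\widehat\Phi,\phi^\iota,s)\equiv0$.*

*Proof.* Statement (1) follows from (5.3). For (2), put $y_0=y(1,1,0)$. Over $\bar k$, $V$ is the space of $2\times2\times2$ cubes, and each of the three quadratic forms attached to $y_0$ is a non-zero square. So the stabilizer of $y_0$ lies in $B$. It is therefore generated by $\widetilde T$, the $t(1,1,\xi)$, and the $n(u)$ with $\mathrm{Tr}\,u_1+u_2=0$.

Let $v\in\mathcal P$, and suppose the support of $\Phi_v$ meets the locally closed orbit $G_{k_v}y_0$ in a compact set. Integrating over $\xi$ first, we see that $T_v$ is the integral of $\Phi_v$ over this orbit against a continuous density. At $gy_0$ the density is a non-zero multiple of
$$\int\mathscr W_v(g\,t(1,1,\xi))\,|\xi|^{s/2-2}\,d^\times\xi.$$
By injectivity of the Mellin transform, this is non-zero for some $g$ and some $s$ with $\mathrm{Re}(s)\gg0$, provided that the average of $\mathscr W_v(g\,t(1,1,\xi))$ over $|\xi|=1$ is not identically zero in $g$.

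To see that it is not, replace $g$ by $gn(u)$. This multiplies the integrand by $\langle\xi(\mathrm{Tr}\,u_1+u_2)\rangle$. If the average vanished for all $g$, then the measure $\mathscr W_v(g\,t(1,1,\xi))\,d^\times\xi$ on $|\xi|=1$ would have zero additive Fourier transform, and $\mathscr W_v$ would vanish. Hence we can choose $\Phi_v$ with $T_v\not\equiv0$ for each $v\in\mathcal P$.

Next fix $v\notin\mathcal P$ which splits in $k_1$. Let $\mathcal O$ be its ring of integers, $\varpi$ a prime element, and $\ell$ the order of the residue field. Let $w_1\in U_1$ have $x_{12}=x_{20}=1$. We put
$$\Phi_v(x)=\mathbf 1_{V_{\mathcal O}}(x)\int_{K_v}\langle\varpi^{-1}[\kappa x,w_1]\rangle\,d\kappa,$$
and take the standard function at all remaining places. Then $\widehat\Phi_v$ is supported in $\varpi^{-1}K_vw_1+V_{\mathcal O}$, which consists of semi-stable points. So $T_{\rm un}(\widehat\Phi,\phi^\iota,s)=0$.

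It remains to show that $T_v\not\equiv0$. On the support of its integrand, $p,q,p\xi,q\xi$ are integral. Thus $|p\,\mathrm Nq\,\xi|\le1$, with equality only if $p,q,\xi$ are units. So $T_v$ is a power series in $\ell^{-s/2}$ with constant coefficient $\Phi_v(y_0)$.

Over $\mathbb F_\ell$, and in suitable bases, $[\ \cdot\ ,w_1]$ is the trilinear form $\Lambda(a,b,c)=a_1b_1c_1+a_2b_2c_2$. For $(a,b,c)\in\mathbb P^1(\mathbb F_\ell)^3$ choose complementary vectors $a',b',c'$. Since $B$ is transitive on $Y$, the number $\Phi_v(y_0)$ is a positive multiple of
$$\sum_{a,b,c}\ \sum_{r\in\mathbb F_\ell,\ p_j\in\mathbb F_\ell^\times}\psi\bigl(r\Lambda(a,b,c)+p_1\Lambda(a',b,c)+p_2\Lambda(a,b',c)+p_3\Lambda(a,b,c')\bigr),$$
where $\psi$ is a non-trivial additive character. Only points with $\Lambda(a,b,c)=0$ contribute. There are three kinds.

- There are $(\ell-1)^2$ points with no zero coordinate. Each contributes $-\ell$.
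- There are $6(\ell-1)$ points with two zero coordinates. Each contributes $\ell(\ell-1)$.
- There are $6$ points with three zero coordinates. Each contributes $-\ell(\ell-1)^2$.

The total is $-\ell(\ell-1)^2\neq0$.

Q.E.D.

We need the following theorem of Kurokawa [7] (see also Moroz [9]). Let $H(g,X)=1+\sum_{j=1}^n b_j(g)X^j$, where the $b_j$ are virtual characters of finite dimensional unitary representations of the Weil group of $k$. Suppose $H(g,X)$ has a root with $|X|<1$ for some $g$. Then $\prod_{v\notin\mathcal P}H(\mathrm{Fr}_v,\ell_v^{-w})$ is meromorphic for $\mathrm{Re}(w)>0$, and $\mathrm{Re}(w)=0$ is its natural boundary.

**Proposition (5.5)** *Suppose $\pi_1,\pi_2$ are attached to two dimensional unitary representations $\rho_1,\rho_2$ of the Weil groups of $k_1,k$. Suppose $\Phi$ is factorizable and $T_{\rm un}(\Phi,\phi,s)\not\equiv0$. Then $T_{\rm un}(\Phi,\phi,s)$ is meromorphic for $\mathrm{Re}(s)>1$, and $\mathrm{Re}(s)=1$ is its natural boundary.*

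*Proof.* On the elements $\kappa\,\mathrm{diag}(y,1)$, a local Whittaker function is a finite sum of products of a function of $\kappa$, a Schwartz–Bruhat function of $y$, a quasi-character, and a power of $\log|y|$ [5, §4]. So each $T_v$ is a finite sum of local Tate integrals in several variables and their derivatives. It is therefore meromorphic on $\mathbb C$, and we only have to consider $D(w)$.

In $\mathrm{Sym}(\mathrm{Ind}\,\rho_1\oplus\rho_2\oplus\chi^{-1})$, let $R=\bigoplus R_d$ be the subalgebra generated in degree 1 by the 14 dimensional representation
$$R_1=\mathrm{Ind}\,\rho_1\ \oplus\ \rho_2\ \oplus\ (\rho_1\cdot\rho_1^\sigma\cdot\rho_2\cdot\chi^{-1}).$$
Thus
$$R_d=\bigoplus_{n+i+i'+j=d}\mathrm{Sym}^{n+i}\rho_1\otimes\mathrm{Sym}^{n+i'}\rho_1^\sigma\otimes\mathrm{Sym}^{n+j}\rho_2\otimes\chi^{-n}.$$
The Euler factor of $D(w)$ at $v$ is $\sum_d\mathrm{tr}(\mathrm{Fr}_v|R_d)\ell_v^{-dw}$. This is clear for split $v$. For inert $v$ only the terms with $i=i'$ contribute to the trace, and the first two factors give $\mathrm{tr}\,\mathrm{Sym}^{n+i}\rho_1(\mathrm{Fr}_v^2)$, as required.

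By Hilbert's syzygy theorem for the $\mathrm{Sym}(R_1)$-module $R$,
$$H(g,X)=\det(1-Xg\,|\,R_1)\sum_d\mathrm{tr}(g|R_d)X^d$$
is a polynomial whose coefficients are virtual characters. We have
$$D(w)=L^{\mathcal P}(w,R_1)\prod_{v\notin\mathcal P}H(\mathrm{Fr}_v,\ell_v^{-w}),$$
and the first factor is meromorphic on $\mathbb C$. At $g=1$,
$$\sum_d(\dim R_d)X^d=\sum_{n\ge0}X^n\frac{(1+n(1-X))^3}{(1-X)^6}=\frac{(1+X)(1+6X+X^2)}{(1-X)^7}.$$
So $H(1,X)$ vanishes at $X=2\sqrt2-3$, and Kurokawa's theorem applies.

Q.E.D.

The hypothesis on $\pi_1,\pi_2$ holds for unitary Eisenstein series and for dihedral cusp forms. Cuspidal examples exist for every $k_1/k$: take $\rho_2$ from an $S_3$-extension linearly disjoint from $k_1$, and let $\rho_1$ be its restriction.

## §6 Contributions from unstable points

We return to an arbitrary $\phi$. For $\alpha\in\mathcal E_i$ and a meromorphic function $f(z_i)$, let $D_\alpha f$ be the constant term of the Laurent expansion of $f^{(j_\alpha)}$ at $z_i=a_\alpha$. If $j_\alpha=0$ and $f$ is holomorphic there, this is just $f(a_\alpha)$.

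For $\alpha\in\mathcal E_1$ and $\beta\in\mathcal E_2$ we define
$$\Sigma_{\alpha\beta}(\Phi,z_1,z_2)=\int_{G^0_{\mathbb A}/B_k}c_\alpha(g_1)c_\beta(g_2)\,\lambda_1^{z_1-1}\lambda_2^{z_2-1}\,\Theta^0_Y(\Phi,g)\,dg.$$
The weights of $x_{12},x_{21}$ map $\widehat T/T_k$ onto the product of the norm one idele class groups of $k$ and $k_1$. The integral vanishes unless $\chi_\alpha\chi_\beta$ is the pull-back of a character $(\chi',\chi'')$ of this product. In that case the change of variables $|p|=\lambda_1/\lambda_2$, $|q|_{k_1}=\lambda_2^2$ gives
$$\Sigma_{\alpha\beta}(\Phi,z_1,z_2)=\frac12\int_{\mathbb A^\times\times\mathbb A_{k_1}^\times}\chi'(p)\chi''(q)\,|p|^{z_1}|q|_{k_1}^{\frac{z_1+z_2}2}\,\Psi(p,q)\,d^\times p\,d^\times q,\tag{6.1}$$
where $\Psi(p,q)=\int_K(c_\alpha c_\beta)(\kappa)\,\Phi^\natural_\kappa(p,q,0)\,d\kappa$.

This is a Tate integral in two variables. It converges for $\mathrm{Re}(z_1)>1$, $\mathrm{Re}(z_1+z_2)>2$. It continues meromorphically, decreases rapidly in vertical strips, and has at most simple poles along $z_1=0,1$ and $z_1+z_2=0,2$. Replacing $\Phi$ by $\Phi_\lambda$ multiplies it by $\lambda^{-1-2z_1-z_2}$.

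**Proposition (6.2)** *With $D_\beta$ applied first, for generic $z_1$,*
$$I_{S_1}(\Phi_\lambda,\phi)=I_{\rm un}(\Phi_\lambda,\phi)+\sum_{\alpha,\beta}D_\alpha D_\beta\bigl[\lambda^{-1-2z_1-z_2}\,\Sigma_{\alpha\beta}(\Phi,z_1,z_2)\bigr].$$

*Proof.* We may assume that $\lambda=1$. By (1.2), the truncated integral is the integral of $\phi\,(\Theta'_Y+\Theta_Y^0)$ over the part $h_1\ge\varepsilon$ of $G^0_{\mathbb A}/B_k$. By (5.2), the first summand tends to $I_{\rm un}$.

The function $\Theta_Y^0$ decreases rapidly in $\max(\lambda_1/\lambda_2,\lambda_2)$. So its integral over $g_2$ satisfies the hypothesis of (2.4)(1), and we may truncate by $\lambda_1\ge\varepsilon$. We may then replace $\phi$ by its constant term. The Mellin transform in $\lambda_1$ is
$$\sum_{\alpha,\beta}(\partial_{z_1}^{j_\alpha}\partial_{z_2}^{j_\beta}\Sigma_{\alpha\beta})(\Phi,a_\alpha+z,a_\beta),$$
and (2.4)(2) completes the proof.

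Q.E.D.

For $\beta\in\mathcal E_2$ we define
$$E_\beta(\Phi,g_1,z_2)=\int_{G^0_{2\mathbb A}/B_{2k}}c_\beta(g_2)\,\lambda_2^{z_2-1}\,\Theta_{W'}(\Phi,g)\,dg_2.$$
This vanishes unless $\chi_\beta(\mathrm{diag}(t_1,t_2))=\chi'(t_2)$ for some $\chi'$. In that case
$$E_\beta(\Phi,g_1,z_2)=\int_{\mathbb A^\times/k^\times}\chi'(t)|t|^{z_2+1}\sum_{0\ne x\in W_k}\Psi(t\,g_1x)\,d^\times t,\tag{6.3}$$
where $\Psi(x)=\int_{K_2}c_\beta(\kappa)\Phi(\kappa(0,x))\,d\kappa$.

This is an Epstein zeta function of $W$, convergent for $\mathrm{Re}(z_2)>3$. By Poisson summation it is meromorphic, decreases rapidly in vertical strips, and has at most simple poles at $z_2=-1,3$. Replacing $\Phi$ by $\Phi_\lambda$ multiplies it by $\lambda^{-1-z_2}$.

**Proposition (6.4)** *The integral $\int^*_{X_1}\phi_1f$ exists for every Laurent coefficient $f(g_1)$ of $E_\beta$, and*
$$I_{S'}(\Phi_\lambda,\phi)=\sum_\beta\int^*_{X_1}\phi_1(g_1)\,D_\beta\bigl[\lambda^{-1-z_2}E_\beta(\Phi,g_1,z_2)\bigr]\,dg_1.$$

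*Proof.* For fixed $g_1$, (1.2) and the two parts of (2.4) give $\int^*_{X_2}\phi_2\Theta_{S'}=\sum_\beta D_\beta E_\beta$. So it is enough to prove the first statement.

Suppose $\lambda_1<1$. The coordinates $x_0,x_1,x_2$ of $x\in W_k$ in (6.3) have scales $|t|/\lambda_1$, $|t|$, $|t|\lambda_1$. We divide the sum according to the first non-zero coordinate, and apply Poisson summation to the later coordinates.

The three zero frequency terms are right $N_{1\mathbb A}$-invariant. They equal
$$\lambda_1^{z_2-3},\qquad\lambda_1^{-1},\qquad\lambda_1^{-z_2-1}$$
times Epstein integrals for spaces of dimensions $1,2,1$. These integrals are meromorphic in $z_2$ and independent of $\lambda_1$.

By (2.3), the other terms decrease rapidly in $\max(|t|/\lambda_1,|t|^{-1})$ or in $\max(|t|,(|t|\lambda_1)^{-1})$. Both quantities are at least $\max(|t|,|t|^{-1},\lambda_1^{-1/2})$. So these terms give an entire function of $z_2$ which is locally uniformly $O(\lambda_1^M)$.

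Thus, up to $O(\lambda_1^M)$, the function $f$ is $N_{1\mathbb A}$-invariant and elementary in $\lambda_1$. By (2.1), the finite part exists.

Q.E.D.

Finally, (2.1) shows that $\int^*_{X_i}\phi_i$ exists. Hence
$$I_{\{0\}}(\Phi_\lambda,\phi)=\mathfrak V(\phi)\Phi(0),\qquad\text{where }\ \mathfrak V(\phi)=\int^*_{X_1}\phi_1\cdot\int^*_{X_2}\phi_2.\tag{6.5}$$

## §7 The principal part formula

**Definition (7.1)** We put $Z_{\rm ad}=Z+T_{\rm st,1}+T_{\rm st,2}+T_{\rm un}$. We define $Z_{\rm ad+}$ by restricting the four integrals to $\lambda\ge1$. We also put
$$\begin{aligned}F(\Phi,\phi,s)=\frac{\mathfrak V(\phi)\Phi(0)}s&+\sum_{\beta\in\mathcal E_2}\int^*_{X_1}\phi_1(g_1)\,D_\beta\!\left[\frac{E_\beta(\Phi,g_1,z_2)}{s-1-z_2}\right]dg_1\\&+\sum_{\alpha\in\mathcal E_1,\ \beta\in\mathcal E_2}D_\alpha D_\beta\!\left[\frac{\Sigma_{\alpha\beta}(\Phi,z_1,z_2)}{s-1-2z_1-z_2}\right].\end{aligned}$$

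The function $Z_{\rm ad+}$ is entire. The function $F$ is rational in $s$, and its poles are among $0$, $1+a_\beta$, and $1+2a_\alpha+a_\beta$.

**Theorem (7.2)** *For every automorphic form $\phi$ and every $\Phi\in\mathscr S(V_{\mathbb A})$,*
$$Z_{\rm ad}(\Phi,\phi,s)=Z_{\rm ad+}(\Phi,\phi,s)+Z_{\rm ad+}(\widehat\Phi,\phi^\iota,8-s)-F(\Phi,\phi,s)-F(\widehat\Phi,\phi^\iota,8-s).$$
*In particular, $Z_{\rm ad}$ is meromorphic on $\mathbb C$ with finitely many poles, and*
$$Z_{\rm ad}(\Phi,\phi,s)=Z_{\rm ad}(\widehat\Phi,\phi^\iota,8-s).$$

*Proof.* Put $J=I_{L_0}+I_{V_1}+I_{V_2}+I_{\rm un}$. By (1.2) and §§2–6, $I_{V_k}$ exists and equals $J+C$. Here $C(\Phi_\lambda,\phi)$ is the sum of (6.4), (6.5), and the last term of (6.2). It is an elementary function of $\lambda$, and
$$\int_0^1\lambda^sC(\Phi_\lambda,\phi)\,d^\times\lambda=F(\Phi,\phi,s),\qquad\int_1^\infty\lambda^{s}C(\Phi_\lambda,\phi)\,d^\times\lambda=-F(\Phi,\phi,s)$$
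for $\mathrm{Re}(s)\gg0$ and $\mathrm{Re}(s)\ll0$ respectively.

Poisson summation gives $\Theta_{V_k}(\Phi_\lambda,g)=\lambda^{-8}\Theta_{V_k}(\widehat\Phi_{1/\lambda},g^\iota)$. Since $\iota$ preserves the measures and the sets $X_i(\varepsilon)$,
$$J(\Phi_\lambda,\phi)=\lambda^{-8}J(\widehat\Phi_{1/\lambda},\phi^\iota)+\lambda^{-8}C(\widehat\Phi_{1/\lambda},\phi^\iota)-C(\Phi_\lambda,\phi).$$
We multiply by $\lambda^s$ and integrate over $\lambda\le1$. This gives the formula. The functional equation follows because every term is unchanged when $\Phi(x)$ is replaced by $\Phi(-x)$.

Q.E.D.

The next statement follows from the theorem and from (3.1), (4.1), (5.2).

**Corollary (7.3)** *If $\phi$ is in the $L^2$-spectrum, then $Z(\Phi,\phi,s)+F(\widehat\Phi,\phi^\iota,8-s)$ continues holomorphically to $\mathrm{Re}(s)>6$.*

Let $Z^{\rm ss}=Z+T_{\rm st,1}+T_{\rm st,2}$. This is the direct analogue of the adjusted zeta function of [15].

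**Corollary (7.4)** *Let $\phi\in\pi_1\otimes\pi_2$ be as in §5. The equation*
$$Z^{\rm ss}(\Phi,\phi,s)=Z^{\rm ss}(\widehat\Phi,\phi^\iota,8-s)$$
*holds by continuation for all $\Phi$ if and only if $\pi_1$ or $\pi_2$ is one dimensional. Under the hypotheses of (5.5), the line $\mathrm{Re}(s)=1$ is the natural boundary of $Z^{\rm ss}(\Phi,\phi,s)$.*

*Proof.* We have $Z^{\rm ss}=Z_{\rm ad}-T_{\rm un}$. So the "if" part follows from (5.4)(1), and the last statement follows from (5.5). For the function $\Phi$ of (5.4)(2), the right hand side continues to $Z_{\rm ad}(\Phi,\phi,s)$. This differs from the left hand side by $T_{\rm un}(\Phi,\phi,s)\not\equiv0$.

Q.E.D.

**Corollary (7.5)** (1) *$Z_{\rm ad}$ is entire if $\phi_2$ is a cusp form. It is also entire if $\phi_1$ belongs to a cuspidal representation $\pi_1\not\cong\pi_1^\sigma$.*

(2) *If $\phi_1$ is a cusp form and $\phi_2$ is a character, then $Z_{\rm ad}$ is holomorphic except for possible simple poles at $s=2,6$.*

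(3) *Let $\phi_i$ be Eisenstein series with exponents $\pm\zeta_i$, where none of $\zeta_1,\zeta_2,\zeta_1\pm\zeta_2$ is an integer. Then $Z_{\rm ad}$ is holomorphic except for possible simple poles at*
$$1\pm\zeta_2,\qquad1\pm2\zeta_1\pm\zeta_2,\qquad7\pm\zeta_2,\qquad7\pm2\zeta_1\pm\zeta_2.$$
*All twelve occur for the standard spherical series with generic $\zeta_1,\zeta_2$, if $\Phi\ne0$ and $\Phi,\widehat\Phi\ge0$.*

*Proof.* If $\phi_i$ is cuspidal, then $\mathcal E_i$ is empty and $\mathfrak V(\phi)=0$. This proves (2) and the first part of (1).

For the second part of (1), unfold $\int_{X_1}\phi_1E_\beta$ for $\mathrm{Re}(z_2)\gg0$. Forms of rank one contribute zero by cuspidality. The other forms contribute periods of $\pi_1$ over unitary groups. As in [1], a non-zero period forces the two components of $\pi_1$ above each split finite place to be isomorphic. Unramified components at inert places are $\sigma$-invariant. So $\pi_1\cong\pi_1^\sigma$ by strong multiplicity one. The same argument applies to $\phi^\iota$.

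In (3), $\mathfrak V(\phi)=0$, because the finite part of the integral of an Eisenstein series vanishes for $\zeta_i\ne\pm1$ [4], [17]. The operators $D_\alpha,D_\beta$ are evaluations, which gives the list of poles.

In the spherical case, $\Sigma_{\alpha\beta}$ is a non-zero multiple of an integral which is positive at real points of its domain of convergence. So it does not vanish identically. The expansion in the proof of (6.4) shows that $\int^*_{X_1}\phi_1E_\beta$ is given by a meromorphic function of $(\zeta_1,z_2)$ at generic points. Its iterated residue at $\zeta_1=1$ and then $z_2=-1$ is a non-zero multiple of $\Phi(0)$. So this function does not vanish identically either. The same holds for $\widehat\Phi$.

Q.E.D.

**Remark (7.6)** Let $\phi=\omega$ be a character. Then $T_{\rm un}=0$. The integrands in §§3,4 are constant along $(d_1(r),d_2(r))$ and $d_1(r)$ respectively. Integrating along these subgroups gives $\frac12\log\|u_1\|-\log\varepsilon+o(1)$. Since $\|u_1\|^{-1}$ is the function $\alpha_{k_1}(u_1)$ of [15], our $T_{\rm st,1},T_{\rm st,2}$ are Yukie's adjusting terms, including his factor $-\frac12$. The three terms of $F$ have poles at $s=0,2,4$, and expanding the last one gives the coefficients in [15, (8.4)]. So Theorem (7.2) contains Theorem (8.15) of [15].

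In making this comparison, three small corrections to the arXiv version of [15] are needed. Its first adjusting term should be evaluated at $s-1$, since the integral over $x_{22}$ contributes $\lambda^{-1}$. The term $F(\widehat\Phi,\omega^{-1},8-s)$ should have a minus sign. The coefficient $F_{-3}$ in (8.12) should be doubled.
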